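\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\theoremstyle{plain}
\newtheorem{Thm}{Theorem}[section]
\newtheorem{Prop}[Thm]{Proposition}
\newtheorem{Lem}[Thm]{Lemma}
\newtheorem{Cor}[Thm]{Corollary}
\theoremstyle{remark}
\newtheorem{defn}[Thm]{Definition}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\W}{\mathcal{W}}
\newcommand{\RHom}{\operatorname{RHom}}
\newcommand{\Sh}{\operatorname{Sh}}
\newcommand{\supp}{\operatorname{supp}}

\begin{document}
\title[Mutually concordant Legendrian spheres]{Mutually concordant Legendrian spheres with different contact homology}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
For every $n\ge 19$ we construct arbitrarily large families of Legendrian spheres in the standard contact $\R^{2n+1}$ which admit augmentations, are joined to one another by regular Lagrangian concordances in both directions, and have pairwise different Legendrian contact homology. Thus Lagrangian concordance is not antisymmetric on non-loose spheres, and it does not become antisymmetric after passing to Chekanov-Eliashberg algebras. The examples come from a wrapped Fukaya category which is equivalent to a proper localisation of itself.
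\end{abstract}

\section{Introduction}

Lagrangian concordance is a reflexive and transitive relation on Legendrian submanifolds, and it is not symmetric \cite{Ch}. Chantraine, Dimitroglou Rizell, Ghiggini and Golovko asked whether it is antisymmetric: must two Legendrians which are concordant in both directions be Legendrian isotopic \cite[Section 1.3.3]{CDGG}? In the same paper they proved that a concordance induces isomorphisms on bilinearised contact homology. Two such Legendrians therefore have the same bilinearised homologies, and the authors remarked that contact homology would have difficulty settling the question. The corresponding statement for ribbon concordance of smooth knots is a theorem of Agol \cite{Ag}.

Counterexamples have since been obtained from flexibility. Dimitroglou Rizell and Golovko found smoothly distinct Legendrian knots in $\R^3$ which are concordant in both directions, first stabilised ones \cite{DRG1} and then fillable ones \cite{DRG2}. In their examples one of the two concordances is not regular. Golovko \cite{Go} gave examples in $\R^{4k+1}$, $k>1$. In a related direction, Courte \cite{Co} used Whitehead torsion to produce invertible Lagrangian $h$-cobordisms between non-diffeomorphic Legendrians.

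To our knowledge, the Legendrians in all known examples are told apart by smooth or formal invariants. This leaves open the rigid side of the question. Antisymmetry could still hold for high-dimensional spheres with augmentations, where there is no smooth knotting and no Whitehead torsion. Failing that, mutually concordant Legendrians could at least have the same Floer theory. We show that both statements are false, even for regular concordances.

\subsection{Main results.}

We write $\Lambda^-\prec\Lambda^+$ if there is a regular Lagrangian concordance from $\Lambda^-$ to $\Lambda^+$; see Section \ref{sec:regular}. For a Legendrian sphere $\Lambda$ and $k=\Z$ or $\F_p$, we denote by $\A(\Lambda;k)$ its $\Z$-graded Chekanov-Eliashberg algebra and by $LCH_\bullet(\Lambda;k)$ the homology of the full algebra. An algebra or a module is \emph{connective} if its homology vanishes in all negative degrees.

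\begin{Thm}\label{thm:main}
Let $n\ge19$ and let $P$ be a finite set of primes other than $2$ and $5$. There are Legendrian spheres $S_I\subset\R^{2n+1}$, indexed by the subsets $I\subset P$, such that:
\begin{itemize}
\item[(i)] $S_I\prec S_J$ for all $I,J\subset P$;
\item[(ii)] the spheres $S_I$ are formally Legendrian isotopic, and each of them admits a graded augmentation over $\Z$;
\item[(iii)] for $p\in P$, the algebra $\A(S_I;\F_p)$ is connective if and only if $p\notin I$.
\end{itemize}
In particular, no two of these $2^{|P|}$ spheres are Legendrian isotopic.
\end{Thm}

\subsubsection{From complexes to Legendrian spheres}
Theorem \ref{thm:main} is deduced from a construction which converts homotopy theory into Legendrian isotopies and concordances. In Section \ref{sec:group} we define a group $G$ with an automorphism $\theta$. By a \emph{$G$-complex} we mean a based $G$-CW complex $X$ which is built from the base point by attaching finitely many free $G$-cells of dimensions between $3$ and $8$. We write $C_\bullet(X)$ for its reduced cellular chain complex and $\theta_*X$ for the complex induced along $\theta$. A \emph{simple equivalence} is a based $G$-homotopy equivalence with vanishing Whitehead torsion.

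\begin{Thm}\label{thm:machine}
For $n\ge 19$ there is a Legendrian sphere $S\subset\R^{2n+1}$ and, for every $G$-complex $X$, a Legendrian sphere $S(X)$ formally isotopic to $S$, with the following properties.
\begin{enumerate}
\item If $X'$ is simply equivalent to $X$ or to $\theta_*X$, then $S(X')$ is Legendrian isotopic to $S(X)$.
\item $S(X\vee X')\prec S(X)$ for all $X$ and $X'$.
\item The algebra $\A(S;k)$ is connective, and there is a morphism $k[G]\to\A(S;k)$ which is an isomorphism on $H_0$.
\item There is a morphism $\A(S;k)\to\A(S(X);k)$ for which restriction of modules is fully faithful. Its image consists of the modules $L$ such that $C_\bullet(X)\otimes_{\Z[G]}L$ is acyclic.
\end{enumerate}
\end{Thm}

Morphisms of algebras are taken in the homotopy category, and modules in the derived category. The modules in (4) will be called \emph{$X$-local}.

We apply the theorem to a complex $E$ such that $\theta_*E$ is simply equivalent to $E\vee E'$ with $E'$ non-trivial. For every wedge summand $E''$ of $E'$ we then have
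\[
S(E)\cong S(\theta_*E)\prec S(E\vee E'')\prec S(E).
\]
A suitable choice of $E''$ creates homology in negative degrees, in the same way as removing a point from the affine plane creates coherent cohomology.

\subsubsection{A consequence for Weinstein domains}
Let $W_I$ be the result of attaching a Weinstein handle to the standard ball along $S_I$.

\begin{Cor}\label{cor:weinstein}
Up to Weinstein homotopy, each $W_I$ is a Weinstein subdomain of every $W_J$ with smoothly trivial complement. For $p\in P$, the split-closed wrapped Fukaya category of $W_\emptyset$ over $\F_p$ is equivalent to its own quotient by a non-zero object.
\end{Cor}

\subsection{Relation to earlier constructions.}
Removing a Lagrangian disc from the ball and repairing the topology with a flexible handle is the method by which Lazarev and Sylvan \cite{LS} invert primes in wrapped Fukaya categories; see also \cite{LST}. The discs they remove are those of Abouzaid and Seidel \cite{AS}. Our discs are a variant which represents complexes over a group ring. Their behaviour under wedge sums rests on a handle slide of Lazarev \cite{La2}, and the Floer theory is computed with the theorems of Ganatra, Pardon and Shende \cite{GPS1,GPS2}.

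The use of an automorphism which moves a set of relations strictly inside itself is borrowed from the constructions of non-Hopfian groups by P.~Hall and Abels \cite{Abels}. Our group is built around a Baumslag-Solitar group. What is new is the realisation of this self-similarity by Legendrian isotopies and concordances, together with the invariant which detects the intermediate spheres.

\subsection{Remarks about the hypotheses.}
The bound $n\ge19$ comes from general position for $8$-dimensional complexes, and we have not tried to optimise it. We prove that a class of mutually concordant spheres can be arbitrarily large, but not that it can be infinite. We do not claim that our spheres are fillable. The method says nothing about regular concordances of knots in $\R^3$. Nor does it address invertible concordances, which preserve the Chekanov-Eliashberg algebra up to quasi-isomorphism.

\section{Preliminary definitions}

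Throughout, $n\ge19$, the standard Weinstein ball of dimension $2n+2$ is denoted by $B$, and $\R^{2n+1}=J^1\R^n$ is the complement of a point in $\partial B=S^{2n+1}$. A coorientation-preserving contactomorphism of $S^{2n+1}$ is contact isotopic to the inclusion on any Darboux ball, so it preserves all Legendrian isotopy classes. The critical handle attached along a parametrised Legendrian sphere $\gamma$ is denoted by $h_\gamma$. We refer to \cite{CE} for Weinstein structures.

\subsection{Regular concordances}\label{sec:regular}
We write $\Lambda^-\prec\Lambda^+$ if $[0,1]\times S^{2n+1}$ has a Weinstein structure, homotopic to the trivial one, whose Liouville flow carries $\{0\}\times\Lambda^-$ onto $\{1\}\times\Lambda^+$. This relation is transitive and depends only on Legendrian isotopy classes.

The flow lines sweep out a Lagrangian cylinder which is regular in the sense of \cite{EGL}. After completing, it becomes an exact Lagrangian concordance in the symplectisation of $S^{2n+1}$. Its projection to $S^{2n+1}$ misses a point, so it also lies in the symplectisation of $\R^{2n+1}$.

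\subsection{Loose Legendrians}
A Legendrian link is \emph{loose} if each component is loose in the complement of the others. We use Murphy's theorem \cite{Mu} in the following form. In a contact manifold of dimension at least five, every formal Legendrian is formally isotopic to a loose one, and formally isotopic loose links are Legendrian isotopic. Moreover, a Legendrian $\gamma$ can be changed inside any small Darboux ball centred on it into a Legendrian $\gamma'$ which is loose in that ball, and which is formally isotopic to $\gamma$ with support in that ball. We call $\gamma'$ a \emph{loosening} of $\gamma$.

\begin{Lem}\label{lem:twostep}
Let $\gamma_1,\gamma_2$ be disjoint closed connected Legendrians in a contact manifold $Y$ of dimension at least five. If $\gamma_1$ is loose in $Y$ and $\gamma_2$ is loose in $Y\setminus\gamma_1$, then the link $\gamma_1\cup\gamma_2$ is loose.
\end{Lem}
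\begin{proof}
A loose chart $T$ for $\gamma_1$ is a ball which meets $\gamma_1$ in an unknotted disc. Hence $\gamma_2$ can be pushed off $T$ by a smooth isotopy in $Y\setminus\gamma_1$. The resulting formal Legendrian is realised by a loose Legendrian in $Y\setminus(\gamma_1\cup T)$, which is Legendrian isotopic to $\gamma_2$ in $Y\setminus\gamma_1$ by Murphy's theorem.
\end{proof}

We need two further results. The first is a special case of Lazarev's regular version \cite{La1} of the theorem of Eliashberg and Murphy \cite{EM}; see also \cite{LS}.

\begin{Thm}[\cite{La1}]\label{thm:looseunknot}
Let $O'\subset S^{2n+1}$ be a loose parametrised sphere which is formally isotopic to the parametrised standard unknot $O$. Then $O'\prec O$, by a concordance which respects the parametrisations.
\end{Thm}

\begin{Thm}[{\cite[Proposition 3.5 and proof of Theorem 1.21]{La2}}]\label{thm:slide}
Let $D_1,D_2$ be the cocores of the two handles of a Weinstein domain $W'\cup h_{\gamma_1}\cup h_{\gamma_2}$. Let $D_1\natural D_2$ be their boundary connected sum along a framed isotropic arc. There is a handle slide of $\gamma_2$ over $\gamma_1$, performed near the two handles and the arc, after which the cocore of $h_{\gamma_1}$ is isotopic to $D_1\natural D_2$. The new attaching sphere $\eta$ of the second handle is loose in $\partial W'$, with a loose chart in the region where the slide takes place.
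\end{Thm}

The loose chart of $\eta$ is allowed to meet $\gamma_1$.

\subsection{Wrapped Fukaya categories}
We write $\W(\cdot)$ for the split-closed, pretriangulated, (partially) wrapped Fukaya category over $k$. The symplectic manifolds to which we apply it have trivial first and second cohomology, so there is no ambiguity in grading or orientation data. We use the following facts.

\begin{enumerate}[label=(W\arabic*)]
\item\label{W1} For a sphere $\Lambda\subset\partial B$, the cocore $C$ generates $\W(B\cup h_\Lambda)$ \cite{CDGG2,GPS1}. Its endomorphism algebra $CW^{-\bullet}(C,C)$ is quasi-isomorphic to $\A(\Lambda;k)$ \cite{BEE,EL}.
\item\label{W2} If $D$ is the cocore of the last handle of a Weinstein domain $W'\cup h_\gamma$, then Viterbo restriction identifies $\W(W')$ with $\W(W'\cup h_\gamma)/D$ \cite[Proposition 11.2]{GPS1}. If $\gamma$ is loose, then $D$ is a zero object; see \cite{LS}.
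\item\label{W3} If two Weinstein domains are glued along a common Weinstein hypersurface $F$, then the wrapped category of the result is the homotopy pushout, over $\W(F)$, of the two categories stopped at $F$ \cite[Theorem 1.28]{GPS1}. For a compact connected manifold $Q$, possibly with boundary, $\W(T^*Q)$ is generated by a fibre. Its endomorphism algebra is the algebra $C_\bullet(\Omega Q)$ of chains on based loops, compatibly with the inclusion of $\partial Q$ \cite[Section 6]{GPS2}.
\item\label{W4} For a closed Legendrian $\Lambda\subset J^1\R^n$, the category of modules over $\W(B,\Lambda)$ is equivalent to the category $\Sh_\Lambda(\R^{n+1})_0$ of complexes of sheaves which are microsupported on $\Lambda$ and vanish near infinity. Linking discs corepresent microstalks. Removing a component of the stop corresponds to the left adjoint of the inclusion of sheaf categories \cite[Theorem 1.1 and Section 6]{GPS2}.
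\end{enumerate}

\section{Loosening along a disc}\label{sec:loosening}

A Lagrangian disc $D\subset B$ with Legendrian boundary is \emph{standard} if it is isotopic, through such discs, to the central fibre of $B=T^*D^{n+1}$. In that case
\[
B=B_D\cup h_\gamma,\qquad B_D=T^*(S^n\times[0,1])=T^*S^n\times D^2,
\]
where $\gamma=S^n\times\{0\}$ and $D$ is the cocore of $h_\gamma$. The domain $B_D$ is a ball with one $n$-handle, whose belt sphere meets $\gamma$ transversely in one point.

A Legendrian $\Lambda\subset\partial B\setminus\partial D$ can be regarded as lying in $\partial B_D\setminus\gamma$. Let $\gamma'$ be a loosening of $\gamma$ in a ball which avoids $\Lambda$ and the belt sphere. Then $h_{\gamma'}$ still cancels the $n$-handle, so $B_D\cup h_{\gamma'}$ is again a standard ball.

\begin{defn}
We denote by $\Lambda^D\subset S^{2n+1}$ the Legendrian $\Lambda$ viewed in the boundary of $B_D\cup h_{\gamma'}$.
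\end{defn}

By Murphy's theorem, the isotopy class of $\Lambda^D$ depends only on that of the pair $(\Lambda,D)$.

A \emph{standard pair} $D_1,D_2$ is one which is isotopic to a pair of standard discs in disjoint half-balls. For such a pair we can loosen both attaching spheres. The result is denoted by $\Lambda^{D_1,D_2}$, and it is equal to $(\Lambda^{D_1})^{D_2}$.

\begin{Lem}\label{lem:monotone}
The Legendrian $\Lambda^D$ is formally isotopic to $\Lambda$, and $\Lambda^D\prec\Lambda$.
\end{Lem}
\begin{proof}
The formal isotopy from $\gamma'$ to $\gamma$ avoids $\Lambda$. It therefore induces an almost contact diffeomorphism $(S^{2n+1},\Lambda^D)\to(S^{2n+1},\Lambda)$ which is a contactomorphism near $\Lambda^D$. On a ball containing $\Lambda^D$ this map is formally isotopic to the inclusion, which proves the first claim.

The complement of $\partial D$ is contactomorphic to $J^1S^n$, and its zero section is the standard unknot $O^*=\partial D^{n+1}$ \cite{DG}. By rescaling the fibres we may assume that $\Lambda$ lies in a small standard neighbourhood of $O^*$. Then $\Lambda$ and $\Lambda^D$ are the satellites of $O^*$ and $(O^*)^D$ with the same pattern.

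In $\partial B_D$ the sphere $O^*=S^n\times\{1\}$ meets the belt sphere of the $n$-handle transversely once, so it is loose \cite[Proposition 2.9]{CM}. The sphere $\gamma'$ is loose in its complement. By Lemma \ref{lem:twostep}, $O^*$ is loose in the complement of $\gamma'$, and hence $(O^*)^D$ is loose.

Theorem \ref{thm:looseunknot} and the first claim now give $(O^*)^D\prec O^*$. The Liouville flow of this concordance identifies the standard neighbourhoods of the two spheres, up to isotopy. It therefore carries one satellite to the other.
\end{proof}

\begin{Lem}\label{lem:sum}
Let $D_1,D_2$ be a standard pair whose boundaries avoid $\Lambda$. Let $D=D_1\natural D_2$ be a standard disc obtained as their boundary connected sum along an isotropic arc which avoids $\Lambda$. Then $\Lambda^D$ is Legendrian isotopic to $\Lambda^{D_1,D_2}$. In particular $\Lambda^D\prec\Lambda^{D_1}$.
\end{Lem}
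\begin{proof}
Write $B=W'\cup h_{\gamma_1}\cup h_{\gamma_2}$, with cocores $D_1,D_2$, and put $Y=\partial W'\setminus\Lambda$. The slide of Theorem \ref{thm:slide} takes place away from $\Lambda$. It presents $B$ as $(W'\cup h_\eta)\cup h_{\gamma_1}$, where the last cocore is $D$. Thus $\Lambda^D$ is obtained by attaching handles along $\eta\cup\gamma_1'$, where $\gamma_1'$ is a loosening of $\gamma_1$ in the complement of $\eta$.

On the other hand, $\Lambda^{D_1,D_2}$ is obtained by attaching handles along loosenings $\gamma_1'',\gamma_2''$ of $\gamma_1,\gamma_2$, which we perform away from the arc. Sliding $\gamma_2''$ over $\gamma_1''$ in the same way replaces this link by a link $\eta''\cup\gamma_1''$.

Both $\eta\cup\gamma_1'$ and $\eta''\cup\gamma_1''$ are formally isotopic in $Y$ to $\eta\cup\gamma_1$. Both are loose in $Y$ by Lemma \ref{lem:twostep}:
\begin{itemize}
\item $\eta$ is loose in $Y$, and $\gamma_1'$ is loose in $Y\setminus\eta$;
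\item $\gamma_1''$ is loose in $Y$, and the loose chart of $\gamma_2''$ makes $\eta''$ loose in $Y\setminus\gamma_1''$.
\end{itemize}
Hence the two links are Legendrian isotopic in $Y$, which proves the first claim. The second follows from Lemma \ref{lem:monotone}.
\end{proof}

\section{A self-similar complex}\label{sec:group}

\subsection{The group}
We write the group $\Z[1/10]$ multiplicatively, with elements $a^r$. Let
\[
G_0=\Z[1/10]\rtimes\Z^2,\qquad \Z^2=\langle s,t\rangle,\qquad sa^rs^{-1}=a^{-r},\qquad ta^rt^{-1}=a^{10r}.
\]
This is an ascending HNN extension of the Klein bottle group $\langle a,s\rangle$. The corresponding mapping torus $K_0$ is a finite aspherical $3$-complex, and it contains a torus $T^2$ with fundamental group $\langle s,t\rangle$.

The inclusion $T^2\subset K_0$ is a homology equivalence. Indeed $H_j(\Z[1/10])=0$ for $j\ge2$, and $H_\bullet(\Z^2;\Z[1/10])=0$ because $s-1$ acts as the unit $-2$. The claim then follows from the Hochschild-Serre spectral sequence.

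Let $H$ be Higman's group. Its presentation complex $K_H$ is aspherical and acyclic \cite{DV}, and its generators have infinite order. We embed $T^2$ in $K_H\times K_H$ as a product of two generating circles and set
\[
K_1=K_0\cup_{T^2}(K_H\times K_H),\qquad G_1=\pi_1(K_1)=G_0*_{\Z^2}(H\times H).
\]
Then $K_1$ is a finite, aspherical and acyclic $4$-complex.

The map $a^r\mapsto a^{5r}$ extends to an automorphism of $G_0$ which fixes $s$ and $t$. It is induced by a homotopy equivalence of $K_0$ relative to $T^2$, which is simple because the Whitehead group of $G_0$ vanishes \cite{Wald}. Extending by the identity gives a simple homotopy equivalence $\theta_1$ of $K_1$. We define
\[
K=K_1\times K_1,\qquad G=G_1\times G_1,\qquad \theta=\theta_1\times\mathrm{id}.
\]
Thus $K$ is a finite, aspherical and acyclic complex of dimension $8$, and $\theta$ is a simple homotopy equivalence. We also write $\theta$ for the induced automorphism of $G$. The copies of $a$ in the two factors of $G$ are denoted by $a_1$ and $a_2$.

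\subsection{The complexes}
Consider the polynomials
\[
f=1+a,\qquad g=1-a+a^2-a^3+a^4,\qquad\text{so that}\qquad f(a^5)=f(a)g(a).
\]
For $u\in\Z[a^{\pm1}]$, let $Z(u)$ be the mapping cone of the $\langle a\rangle$-equivariant self-map of $\langle a\rangle_+\wedge S^2$ which induces multiplication by $u$ on homology. Let $M_p=S^1\cup_pe^2$. We define $G$-complexes
\begin{align*}
X_p(u)&=G_+\wedge_{\langle a_1\rangle}\big(Z(u)\wedge M_p\big),\\
Y_p(u)&=G_+\wedge_{\langle a_1,a_2\rangle}\big(Z(u)\wedge Z(g)\wedge M_p\big),
\end{align*}
where $a_1$ acts on $Z(u)$ and $a_2$ acts on the factor $Z(g)$. Their cells have dimensions $3$ to $5$ and $5$ to $8$, respectively. Up to a shift, their chain complexes are the Koszul complexes of $(p,u(a_1))$ and of $(p,u(a_1),g(a_2))$. Since $f$ and $g$ are palindromic, passing between left and right modules does not affect these descriptions for $u=f,g$.

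\begin{Lem}\label{lem:split}
For $p\ne5$ there are simple equivalences
\[
\theta_*X_p(f)\simeq X_p(f)\vee X_p(g),\qquad \theta_*Y_p(f)\simeq Y_p(f)\vee Y_p(g).
\]
\end{Lem}
\begin{proof}
We have $\theta_*X_p(f)=X_p(fg)$ and $\theta_*Y_p(f)=Y_p(fg)$. Multiplication by $g$ on the $2$-cells of $Z(f)$, and by $f$ on the $2$-cells of $Z(g)$, extends to an equivariant map $Z(f)\vee Z(g)\to Z(fg)$. On homology this map is injective, with cokernel $\Z[a^{\pm1}]/(f,g)=\Z/5$.

After smashing with $M_p$ it becomes a homology isomorphism of simply connected complexes. The actions are free away from the base points, so it is an equivariant homotopy equivalence. The same holds after smashing further with $Z(g)$. These equivalences are simple because the Whitehead groups of $\Z$ and $\Z^2$ vanish, and they remain simple after inducing to $G$.
\end{proof}

\subsection{Two modules}

\begin{Lem}\label{lem:modules}
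For $p\ne2,5$ there are $\F_p[G_1]$-modules $V\subset V'$ such that $f(a)$ is bijective on both $V$ and $V'$, while $g(a)$ is bijective on $V'$ and is not surjective on $V$.
\end{Lem}
\begin{proof}
The group ring of $\Z[1/10]$ over $\F_p$ is a domain. Let $R$ be its localisation at the elements $f(a^{\pm10^j})$, $j\in\Z$, and let $R'$ be its field of fractions.

Choose a character $\chi\colon\Z[1/10]\to\overline{\F}_p^{\,\times}$ such that $\chi(a)$ has order $10$. This is possible because the target is divisible. The value $\chi(a^{\pm10^j})$ is $1$ if $j\ge1$, and it has order divisible by $5$ if $j\le0$. It is never $-1$, so $\chi$ extends to a ring homomorphism $R\to\overline\F_p$. This homomorphism kills $g(a)$, which is therefore not a unit of $R$.

Put $V=\F_p[H\times H]\otimes R$, with $H\times H$ acting on the first factor. Choose representatives $h$ of the right cosets of $\Z^2$ in $H\times H$. Let $G_0$ act on each summand $\F_p[\Z^2]h\otimes R$ as on the module induced from the $\Z[1/10]$-module $R$. The two actions agree on $\Z^2$, so $V$ is a $G_1$-module. Define $V'$ in the same way, using $R'$.

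As a module over $\langle a\rangle$, the space $V$ is a direct sum of copies of $R$. On each copy $a$ acts as multiplication by some $a^{\pm10^j}$, and on at least one copy it acts as multiplication by $a$. The same holds for $V'$ and $R'$. All the claims follow.
\end{proof}

\section{From complexes to Legendrian spheres}\label{sec:geometry}

In this section we construct $S$ and $S(X)$, and we prove parts (1) and (2) of Theorem \ref{thm:machine}. We use coordinates $(x,y,z)$ on $J^1\R^n$ and write $x=(x',x_n)$.

\subsection{The sphere $S$}\label{sec:sphere}
Let $N\subset\R^{n-1}$ be a smooth regular neighbourhood of $K$. It has a handle decomposition with one $0$-handle and with all indices at most $8$.

\begin{Lem}\label{lem:phi}
There is a diffeomorphism $\varphi$ of $\R^{n-1}$, isotopic to the identity with compact support, such that $\varphi(N)=N$ and $\varphi|_N$ is homotopic to $\theta$.
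\end{Lem}
\begin{proof}
This is the uniqueness of thickenings \cite{Wall}. Since $n-1\ge2\cdot8+2$, the map $\theta\colon K\to\operatorname{int}N$ is homotopic to an embedding, and that embedding is isotopic in $\R^{n-1}$ to the inclusion. An ambient isotopy therefore carries $N$ into its own interior by a map homotopic to $\theta$. Since $\theta$ is simple and the spines have codimension at least three, the region between the two boundaries is an $s$-cobordism. It is thus a collar, and a further isotopy absorbs it.
\end{proof}

We may assume that $\varphi$ preserves a collar coordinate near $\partial N$ and is the identity on a small ball in $N$. Choose a $\varphi$-invariant function $r\colon\R^{n-1}\to[-1,1]$ which is a monotone function of the collar coordinate and is equal to $\pm1$ off the collar. We require that $0$ is a regular value and that $N=\{r\ge0\}$.

Let $\kappa\ge0$ be a smooth convex function of $x_n$ which vanishes exactly on $[-3,3]$, and put $\lambda(x)=r(x')-\kappa(x_n)$. Let $\Lambda\subset J^1\R^n$ be the Legendrian with front
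\[
z=-10\pm10\,\lambda(x)^{3/2},\qquad\lambda(x)\ge0.
\]
We identify the region enclosed by this front with $Q=N\times D^2$, and $\Lambda$ with $\partial Q$. Let
\[
\Omega=\operatorname{int}\{r=1\}\times(-3,3)\subset\R^n,
\]
which is homotopy equivalent to $K$. We will use two properties of $\Lambda$:
\begin{itemize}
\item over $\{|x_n|<3\}$ it is contained in $\{y_n=0\}$;
\item over $\Omega$ its front consists of the two planes $z=0$ and $z=-20$.
\end{itemize}

Let $W$ be the Weinstein domain obtained by gluing $T^*Q$ to $B$ along $T^*\Lambda$. Turning the handle decomposition of $Q$ upside down gives
\[
W=B'\cup h_S,
\]
where the cocore $C$ of $h_S$ is a cotangent fibre of $Q$. The domain $B'$ is obtained from $B$ by attaching handles of indices between $n-7$ and $n$, so it is subcritical and simply connected. It is also acyclic, because $Q$ is. By the Weinstein $h$-cobordism theorem \cite[Chapter 14]{CE}, $B'$ is a standard ball. This defines the Legendrian sphere $S\subset\partial B'\cong S^{2n+1}$.

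The lift of $\varphi\times\mathrm{id}$ to $J^1\R^n$ preserves $\Lambda$, and acts on it by the restriction of the diffeomorphism $\varphi\times\mathrm{id}$ of $Q$. It is contact isotopic to the identity. After cutting this isotopy off far away, we can extend it over $B$, and then extend its time-one map over $T^*Q$. Since $\varphi$ fixes a ball, we obtain an automorphism
\begin{equation}\label{eq:Phi}
\Phi\colon(B',S)\to(B',S).
\end{equation}

\subsection{Discs associated with functions}\label{sec:discs}
A smooth function $\psi\colon\R^n\to[0,3]$ is \emph{admissible} if it has compact support in $\Omega$ and $0$ is a regular value of $x_n-\psi$. We set
\[
\Omega_\psi=\{x\in\Omega: x_n\le\psi(x)\}\supset\Omega_0=\{x\in\Omega:x_n\le0\}.
\]
Choose a closed ball $\delta\subset\R^{n-1}\times(-3,3)$ which contains $\supp\psi$ in its interior. Choose a defining function $\rho\colon\delta\to[0,1]$ which is equal to $1$ near $\supp\psi$. For $\epsilon>0$, let $O_\psi$ be the Legendrian sphere whose front consists of the graphs over $\delta$ of
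\[
F_+=x_n+\epsilon\rho^{3/2},\qquad F_-=x_n-\psi-\epsilon\rho^{3/2}.
\]
Scaling $\psi$ to zero is a Legendrian isotopy of $O_\psi$, so $O_\psi$ is a standard unknot. We denote its standard disc by $D_\psi\subset B$.

For small $\epsilon$ the sphere $O_\psi$ is disjoint from $\Lambda$. Indeed, $y_n>0$ on the upper sheet, and also on the lower sheet away from $\supp\psi$. Over $\supp\psi$ we have $F_->-20$, and $0$ is a regular value of $F_-$.

This argument works in compact families. Any two choices of $\delta$ can be enlarged to a common ball. Hence the isotopy class of $D_\psi$, among discs whose boundary avoids $\Lambda$, depends only on the path component of $\psi$ in the space of admissible functions.

We regard $D_\psi$ as a disc in $B'$ whose boundary avoids $S$. It is standard in $B'$ as well. To see this, shrink it to a small disc near a point of $\partial B$. Its boundary sweeps out a set of dimension $n+1$, while the attaching spheres of the handles of $B'\setminus B$ have dimension at most $n-1$. A generic isotopy therefore avoids them. The same argument applies to standard pairs.

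\subsection{Functions associated with complexes}
We say that an admissible function $\psi$ \emph{realises} a $G$-complex $X$ if the following two conditions hold:
\begin{itemize}
\item $\Omega_\psi$ is obtained from $\Omega_0$ by attaching handles of indices between $3$ and $8$;
\item the quotient $\widetilde\Omega_\psi/\widetilde\Omega_0$ of the universal covers is simply equivalent to $X$.
\end{itemize}

\begin{Lem}\label{lem:realise}
Every $G$-complex is realised by an admissible function, which can be taken with support in an arbitrarily small neighbourhood of a compact polyhedron of dimension at most $8$. Functions which realise simply equivalent complexes are joined by a path of admissible functions.
\end{Lem}
\begin{proof}
We first reduce to a statement about domains. Let $U\subset\Omega$ be a smooth domain which contains $\Omega_0$ and agrees with it outside a compact set. The conditions that $0\le\psi\le3$ and that $x_n-\psi$ is a defining function for $U$ are local and convex. They can be solved locally:
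\begin{itemize}
\item near a point of $\partial U\cap\partial\Omega_0$, take for $\psi$ the function of $x'$ whose graph is $\partial U$;
\item near any other point of $\partial U$, subtract from $x_n$ a small multiple of a defining function;
\item near an interior point of $U$ with $x_n\ge0$, take $\psi=3$;
\item elsewhere take $\psi=0$.
\end{itemize}
By a partition of unity, $U=\Omega_\psi$ for an admissible $\psi$ supported near the closure of $U\setminus\Omega_0$. In the same way, an isotopy of such domains gives a path of admissible functions with prescribed endpoints.

\emph{Existence.} The cover $\widetilde\Omega_0$ is contractible. Hence, if $U$ is obtained from $\Omega_0$ by attaching handles of index at least $3$, the map $\widetilde U\to\widetilde U/\widetilde\Omega_0$ is a homotopy equivalence. We can therefore lift the attaching maps of $X$ one at a time.

By general position, each lift is represented by an embedded sphere in $\partial U$. This sphere has dimension at least $2$ and $\Omega$ is aspherical, so it is null-homotopic in $\Omega$. By general position again, it bounds an embedded disc in $\Omega\setminus\operatorname{int}U$. We add a neighbourhood of this disc to $U$. At the end, we shrink the handles towards their spine.

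\emph{Uniqueness.} Let $U$ and $U'$ be the domains of two realisations. Since the relative cells of $(\widetilde U,\widetilde\Omega_0)$ are free, a simple equivalence of the quotients lifts to a simple homotopy equivalence $U\to U'$ relative to $\Omega_0$.

On the relative spine of $U$ we deform this map into an embedding in $U'\cap\{x_n\ge0\}$. As $\Omega$ is aspherical, the embedding is homotopic to the inclusion relative to $\Omega_0$. As $n\ge2\cdot8+2$, it is isotopic to the inclusion. After an isotopy we thus have $U\subset U'$, and the inclusion is a simple homotopy equivalence. As in Lemma \ref{lem:phi}, the region between the two boundaries is a product by the relative $s$-cobordism theorem. Hence $U$ is isotopic to $U'$.
\end{proof}

\begin{defn}
If $\psi$ realises $X$, we set $S(X)=S^{D_\psi}$, where the loosening is performed in the standard ball $B'$.
\end{defn}

By Lemma \ref{lem:monotone}, $S(X)$ is formally isotopic to $S$.

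\begin{proof}[Proof of Theorem \ref{thm:machine}, parts (1) and (2)]
By Lemma \ref{lem:realise} and Section \ref{sec:discs}, the isotopy class of $S(X)$ depends only on the simple equivalence class of $X$. If $\psi$ realises $X$, then $\psi'=\psi\circ(\varphi\times\mathrm{id})^{-1}$ realises $\theta_*X$. The automorphism \eqref{eq:Phi} takes $(S,D_\psi)$ to $(S,D_{\psi'})$. This proves (1).

For (2), choose realisations $\psi$ of $X$ and $\psi'$ of $X'$ which are supported near polyhedra of dimension at most $8$. By general position these polyhedra are disjoint and unlinked. We may therefore choose the balls $\delta$ and $\delta'$ disjoint, and then $D_\psi,D_{\psi'}$ is a standard pair.

The function $\psi+\psi'$ realises $X\vee X'$. For its ball we take the union of $\delta$, $\delta'$ and a thin tube joining them. The front of $O_{\psi+\psi'}$ is then the cusp connected sum of the fronts of $O_\psi$ and $O_{\psi'}$. In other words, $D_{\psi+\psi'}=D_\psi\natural D_{\psi'}$; see \cite{DR}. The isotropic arc of this sum is the lift of the core of the tube to the $1$-jet of $x_n$. It lies in $\{y_n=1\}$, so it avoids $\Lambda$, and hence $S$. Lemma \ref{lem:sum} now gives $S(X\vee X')\prec S(X)$.
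\end{proof}

\section{Computation of the Chekanov-Eliashberg algebras}

\subsection{The object represented by $D_\psi$}
Suppose that a front consists of two graphs $F_-\le F_+$ over a compact connected domain, which meet only along a cusp edge over its boundary. The sheaves which are microsupported on it and vanish at infinity are exactly the extensions by zero of locally constant complexes on the region $\{F_-\le z<F_+\}$. The microstalk of such a sheaf is its stalk in this region, up to a shift.

We apply this to $\Lambda$. Since $Q$ is aspherical, \ref{W4} identifies modules over $\W(B,\Lambda)$ with complexes $L$ of $k[G]$-modules. The linking disc is a generator, and its endomorphism algebra is $k[G]$. We write $\mathcal F_L$ for the sheaf which corresponds to $L$.

\begin{Prop}\label{prop:object}
If $\psi$ realises $X$, then the value of the module $L$ on the object $D_\psi\in\W(B,\Lambda)$ is quasi-isomorphic to $C_\bullet(X)\otimes_{\Z[G]}L$, up to a shift.
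\end{Prop}
\begin{proof}
Let $\Delta_\psi=\{F_-\le z<F_+\}$ be the region enclosed by the front of $O_\psi$. We first show that $D_\psi$ corepresents the functor $\RHom(k_{\Delta_\psi},\cdot)$ on $\Sh_\Lambda(\R^{n+1})_0$, up to a shift.

Add $O_\psi$ to the stop, and let $D^-$ be a small negative Reeb push-off of $D_\psi$. The positive isotopy which moves $\partial D^-$ back towards $O_\psi$ runs into the stop, so it is a cofinal wrapping. Far along this wrapping, the disc misses a small linking disc of $\Lambda$ and meets a linking disc of $O_\psi$ transversely once.

The sheaf which corresponds to $D^-$ under \ref{W4} therefore has zero microstalk along $\Lambda$ and microstalk of rank one along $O_\psi$. It must be a shift of $k_{\Delta_\psi}$. Removing $O_\psi$ from the stop takes $D^-$ to $D_\psi$, and it is left adjoint to the inclusion of sheaf categories. This proves the claim.

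For $\psi=0$ we can shrink $\delta$ and move it off the projection of $\Lambda$, while $O_0$ remains disjoint from $\Lambda$. The two sheaves then have disjoint supports. Hence $\RHom(k_{\Delta_0},\mathcal F_L)=0$ for every choice of $\delta$.

We may thus replace $\Delta_\psi$ by
\[
\Delta_\psi\setminus\Delta_0=\{x_n-\psi-\epsilon\le z<x_n-\epsilon\}.
\]
This set has compact closure in $\Omega\times(-20,\infty)$. There $\mathcal F_L$ is the fibre of $L\to L_{\{z\ge0\}}$, where $L$ also denotes the corresponding locally constant complex. For a smooth function $F>-20$ on $\Omega$ we have, on this open set,
\[
\RHom(k_{\{z\ge F\}},L)=0,\qquad
\RHom(k_{\{z\ge F\}},L_{\{z\ge0\}})=C^\bullet(\Omega,\{F>0\};L).
\]
We apply this to $F=x_n-\psi-\epsilon$ and to $F=x_n-\epsilon$, and take the cone. Up to shifts, we obtain
\[
\RHom(k_{\Delta_\psi},\mathcal F_L)\simeq C^\bullet(\Omega\setminus\Omega_0,\Omega\setminus\Omega_\psi;L)\simeq C_{n-\bullet}(\Omega_\psi,\Omega_0;L),
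\]
where the second equivalence is Poincar\'e-Lefschetz duality. The last complex is $C_\bullet(X)\otimes_{\Z[G]}L$, again up to a shift.
\end{proof}

\subsection{Gluing and localisation}

\begin{proof}[Proof of Theorem \ref{thm:machine}, parts (3) and (4)]
By \ref{W3}, $\W(W)$ is the homotopy pushout of
\[
\W(B,\Lambda)\longleftarrow\W(T^*\Lambda)\longrightarrow\W(T^*Q).
\]
Each of these categories has a single generator, namely a linking disc or a cotangent fibre. The functors preserve these generators, and their common image in $\W(W)$ is $C$. By \ref{W1}, $\A(S;k)$ is therefore a homotopy pushout of algebras
\[
k[G]\longleftarrow C_\bullet(\Omega\Lambda;k)\longrightarrow C_\bullet(\Omega Q;k).
\]
A homotopy pushout of connective algebras is connective, and its $H_0$ is the pushout of the rings $H_0$. The right-hand map is an isomorphism on $H_0$, because $\pi_1(\partial Q)=\pi_1(Q)$. Hence $k[G]\to H_0\A(S;k)$ is an isomorphism. This proves (3).

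Let $\psi$ realise $X$, and write $B'=B'_D\cup h_\gamma$ with cocore $D=D_\psi$. The sphere $S$ is disjoint from $\gamma$ and from its loosening $\gamma'$, so we can attach $h_S$ first. With $W'=B'_D\cup h_S$ we have
\[
W=W'\cup h_\gamma,\qquad B\cup h_{S(X)}=W'\cup h_{\gamma'}.
\]
The loose chart of $\gamma'$ avoids $S$, so $\gamma'$ is loose in $\partial W'$. Applying \ref{W2} twice gives
\[
\W(B\cup h_{S(X)})\simeq\W(W')\simeq\W(W)/D_\psi,
\]
and these equivalences preserve the cocore $C$. By \ref{W1}, the quotient functor induces a morphism $\A(S;k)\to\A(S(X);k)$.

Restriction along a quotient functor is fully faithful, and its image consists of the modules which vanish on $D_\psi$. The object $D_\psi$ comes from $\W(B,\Lambda)$. The value of a module on it can thus be computed after restricting to $k[G]$, and Proposition \ref{prop:object} gives (4).
\end{proof}

\section{Applications}

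\subsection{The concordances}
For $I\subset P$ we define
\[
E=\bigvee_{p\in P}\big(X_p(f)\vee Y_p(f)\big),\qquad
E_I=E\vee\bigvee_{p\in I}Y_p(g),\qquad S_I=S(E_I).
\]

\begin{proof}[Proof of Theorem \ref{thm:main}, parts (i) and (ii)]
By Lemma \ref{lem:split} there is a simple equivalence
\begin{equation}\label{eq:selfsimilar}
\theta_*E\simeq E\vee\bigvee_{p\in P}\big(X_p(g)\vee Y_p(g)\big).
\end{equation}
Thus $E$ is a wedge summand of $E_I$, and $E_I$ is a wedge summand of $\theta_*E$. Parts (1) and (2) of Theorem \ref{thm:machine} give
\[
S_\emptyset\cong S(\theta_*E)\prec S_I\prec S_\emptyset.
\]
Part (i) follows by transitivity.

All the spheres $S_I$ are formally isotopic to $S$. Consider the module $\Z$ defined by the composition
\[
\A(S;\Z)\to H_0\A(S;\Z)=\Z[G]\to\Z.
\]
We have $f(1)=2$ and $g(1)=1$, and every $p\in P$ is odd. Hence all the Koszul complexes which make up $C_\bullet(E_I)\otimes_{\Z[G]}\Z$ are acyclic. By Theorem \ref{thm:machine}(4), $\Z$ is a module over $\A(S_I;\Z)$. This gives a morphism $\A(S_I;\Z)\to\Z$ in the homotopy category. It is represented by an augmentation, because the Chekanov-Eliashberg algebra is semi-free.
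\end{proof}

\subsection{Contact homology in negative degrees}

\begin{proof}[Proof of Theorem \ref{thm:main}, part (iii)]
Fix $p\in P$, and write $\A=\A(S;\F_p)$ and $\A_I=\A(S_I;\F_p)$. The summands of $E_I$ which belong to the other primes are acyclic over $\F_p$. Moreover, an $X_p(f)$-local module is automatically $Y_p(f)$-local. Hence an $\A$-module $L$ is $E_I$-local if and only if:
\begin{itemize}
\item[(a)] $f(a_1)$ acts bijectively on $H_\bullet(L)$; and
\item[(b)] if $p\in I$, the Koszul complex of $(g(a_1),g(a_2))$ on $L$ is acyclic.
\end{itemize}

\emph{The case $p\notin I$.} Let $T$ be the cone of multiplication by $f(a_1)$ on the free module $\A$. It is a compact module with cells in degrees $0$ and $1$. A module $L$ is local exactly when $\RHom(T,L)=0$. As an $\A$-module, $\A_I$ is therefore the localisation of $\A$ away from $T$.

This localisation is the homotopy colimit of a sequence $\A=L_0\to L_1\to\cdots$, where $L_{i+1}$ is obtained by coning off all non-zero morphisms $T[j]\to L_i$, $j\in\Z$. If $L_i$ is connective, such morphisms exist only for $j\ge-1$. The new cells have degrees $j+1$ and $j+2$, which are non-negative. By induction every $L_i$ is connective, and so is $\A_I$.

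\emph{The case $p\in I$.} Suppose that $\A_I$ is connective. Then the homology groups of an $\A_I$-module are again $\A_I$-modules, compatibly with restriction to $\A$. It follows that the homology groups of a local module are local. We show that this fails.

By Theorem \ref{thm:machine}(3), every $\F_p[G]$-module is an $\A$-module concentrated in degree zero. Let $V\subset V'$ be the modules of Lemma \ref{lem:modules}, and consider the map of modules over $G=G_1\times G_1$
\[
\iota\colon(V'\otimes V)\oplus(V\otimes V')\longrightarrow V'\otimes V'
\]
given by the difference of the two inclusions. On each of the three tensor products $f(a_1)$ is bijective, and so is at least one of $g(a_1)$ and $g(a_2)$. All three are therefore local, and so is the cone of $\iota$.

One of the homology groups of this cone is $\ker\iota=V\otimes V$. Its Koszul complex has the non-zero homology group
\[
(V/g(a)V)\otimes(V/g(a)V).
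\]
Thus $V\otimes V$ violates (b). This contradiction shows that $\A_I$ is not connective.
\end{proof}

\subsection{Weinstein subdomains}

\begin{proof}[Proof of Corollary \ref{cor:weinstein}]
The handles of a Weinstein structure which exhibits $S_I\prec S_J$ are attached in the complement of $S_I$. We can therefore attach them after $h_{S_I}$. This presents $W_J$ as the union of $W_I$ and a Weinstein cobordism. That cobordism is a simply connected homology cobordism, so it is smoothly trivial.

By \eqref{eq:selfsimilar} and Theorem \ref{thm:machine}(4), the modules over $\A(S(\theta_*E);\F_p)$ form a full subcategory of the modules over $\A(S(E);\F_p)$. By Proposition \ref{prop:object}, this subcategory consists of the modules which vanish on one object of $\W(W_\emptyset)$, namely the image of the disc which realises $\theta_*E$. That object is non-zero, since $V\otimes V$ is $E$-local but not $\theta_*E$-local. Finally $S(\theta_*E)$ is Legendrian isotopic to $S(E)$, so the quotient by this object is equivalent to $\W(W_\emptyset)$.
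\end{proof}

\end{document}
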